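\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\maj}{\mathrm{maj}}
\newcommand{\kw}{\kappa_W(\bq)}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Lie}{\mathrm{Lie}}

\begin{document}
\title{Multi-parameter Klyachko idempotents for all Weyl groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
McNamara and Reutenauer found a multi-parameter version of Klyachko's Lie idempotent in a twisted group algebra of the symmetric group. Their formula makes sense for every finite reflection group. We show that, over any field, it gives a Lie idempotent exactly in the crystallographic case.

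For an irreducible Weyl group, we obtain this idempotent from a complete orthogonal system indexed by the nodes of the affine Dynkin diagram. We also show that it is universal: in characteristic $0$, every Lie idempotent in Solomon's descent algebra results from applying a linear form to its coefficients. Finally, the parameters cannot be generalized in type $A$, whereas type $B$ has room for one more.
\end{abstract}

\maketitle

\section{Introduction}

A Lie idempotent of the symmetric group $S_N$ is an idempotent of the group algebra that generates, as a left ideal, the multilinear part of the free Lie algebra. Klyachko's example \cite{Kly74} is $\frac1N\sum_\sigma \zeta^{\maj(\sigma)}\sigma$, with $\zeta$ a primitive $N$th root of unity. McNamara and Reutenauer \cite{MR05} replaced $\zeta$ by variables $q_1,\ldots,q_N$ with product $1$, which $S_N$ permutes. Their main theorem says that, in characteristic $0$,
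\begin{equation}\label{equ:mr}
\sum_{\sigma\in S_N}\frac{\prod_{j\in D(\sigma)}q_{\sigma(1)}\cdots q_{\sigma(j)}}{\prod_{j=1}^{N-1}(1-q_{\sigma(1)}\cdots q_{\sigma(j)})}\,\sigma
\end{equation}
is a Lie idempotent of the twisted group algebra. Our aim is to find all the reflection groups for which this theorem holds, and to strengthen its conclusion for them.

We first need the general forms of the objects involved. Let $W$ be a finite reflection group acting, with no nonzero fixed vector, on a Euclidean space $V$ of dimension $n\ge1$. Fix an open chamber $C$ and vectors $\omega_1,\ldots,\omega_n$, of any lengths, along its edges. Let $\alpha_1,\ldots,\alpha_n$ be the dual basis of linear forms, and let $s_i$ be the reflection in the wall $\alpha_i=0$. The \emph{descent set} of $w\in W$ is $D(w)=\{i\mid \ell(ws_i)<\ell(w)\}$. The elements $X_J=\sum_{D(w)\subseteq J}w$ span Solomon's \emph{descent algebra}. We call the vectors $w\omega_i$ \emph{rays}, and we identify them with the half-lines that they generate.

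Let $L$ be a field on which $W$ acts by automorphisms $f\mapsto w[f]$. We give $LW$ the \emph{twisted product} $(fw)(gu)=(f\,w[g])\,wu$. If the action is trivial, this is the ordinary group algebra.

\begin{definition}
An element $p\in LW$ is a \emph{Lie element} if $pX_{\{i\}}=0$ for $i=1,\ldots,n$. The Lie elements form a left ideal $\LL$. A \emph{Lie idempotent} is an idempotent $\pi$ with $LW\pi=\LL$.
\end{definition}

For $S_N$, the condition says that $p$ is orthogonal to all proper shuffle products, so this is the classical notion. In general, Lemma \ref{lem:zie} identifies these elements with the Lie elements of the reflection arrangement in the sense of Aguiar and Mahajan \cite[Chapter 10]{AM17}.

\begin{definition}
A \emph{system of parameters} $\bq$ assigns to each ray $v$ an element $q_v\in L\setminus\{0,1\}$, so that $w[q_v]=q_{wv}$. Put
\[
\maj_\bq(w)=\frac{\prod_{j\in D(w)}q_{w\omega_j}}{\prod_{j=1}^n(1-q_{w\omega_j})},
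\qquad
\kw=\sum_{w\in W}\maj_\bq(w)\,w .
\]
\end{definition}

There is a natural system of parameters. Let $K$ be any field and let $P$ be the subgroup of $V$ generated by the rays. The group ring $K[P]$, with basis $(q^\lambda)_{\lambda\in P}$, is a ring of Laurent polynomials. Taking its fraction field $L=K(P)$ and $q_v=q^v$, we obtain the \emph{monomial parameters}.

\begin{example}
For $W=S_N$, take $V=\R^N/\R(1,\ldots,1)$ and $\omega_j=e_1+\cdots+e_j$. With monomial parameters and $q_i=q^{e_i}$, the element $\kw$ is \eqref{equ:mr}. For the group of signed permutations of $\R^n$, the same choice of $\omega_j$ gives a sum of the same shape with $n$ factors in each denominator. There $q_1,\ldots,q_n$ are independent and $q_{-i}=q_i^{-1}$.
\end{example}

We say that $(W,\omega)$ is \emph{crystallographic} if $\Z\omega_1+\cdots+\Z\omega_n$ is $W$-stable, and so equals $P$. Equivalently, $W$ is the Weyl group of a crystallographic root system with simple roots $\alpha_i$ and fundamental coweights $\omega_i$. Here is our first main result.

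\begin{theorem}\label{thm:main}
For monomial parameters over any field $K$, the following are equivalent:
\begin{enumerate}
\item[(a)] $(W,\omega)$ is crystallographic;
\item[(b)] $\kw$ is a Lie element;
\item[(c)] $\kw$ is idempotent;
\item[(d)] $\kw$ is a Lie idempotent.
\end{enumerate}
\end{theorem}

So the theorem of \cite{MR05} holds for every Weyl group in every characteristic. For the other reflection groups, both the Lie property and idempotency fail, however the $\omega_i$ are scaled.

Our second result places $\kw$ in a decomposition of the whole algebra. Let $(W,\omega)$ be irreducible and crystallographic, with coroot lattice $Q\subseteq P$ and highest root $\tilde\alpha$. Put $a_0=1-\tilde\alpha$ and $a_i=\alpha_i$ for $i\geq1$. The inequalities $a_i>0$ define the fundamental alcove $A$. Let $o_i$ be its vertex opposite the wall $a_i=0$, and call $i$ \emph{special} if $o_i\in P$.

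The units $q^\lambda w$ of $LW$, with $\lambda\in P$, form the extended affine Weyl group $\widehat W$, which we let act on $V$ by $\xi\mapsto w\xi-\lambda$. Those with $\lambda\in Q$ form the affine Weyl group $\widetilde W$, generated by the reflections $s_0,\ldots,s_n$ in the walls of $A$. Let $\Omega$ be the stabilizer of $A$ in $\widehat W$. Each $W_i=\langle s_j\mid j\ne i\rangle$ is a finite reflection group with origin $o_i$, and we write $\Lie(W_i)\subseteq KW_i\subseteq LW$ for its space of Lie elements over $K$. Define
\[
\kappa_i=\sum_{x\in\widetilde W,\ D(x)\subseteq\{i\}}x\ \in\ LW\qquad(0\le i\le n).
\]
The meaning of these infinite sums is explained at the end of this introduction.

\begin{theorem}\label{thm:affine}
With monomial parameters over any field,
\[
\kappa_0+\cdots+\kappa_n=1,\qquad \kappa_i\kappa_j=\delta_{i,j}\kappa_i,\qquad LW\kappa_i=LW\,\Lie(W_i).
\]
Moreover, $\kw=\sum_{\gamma\in\Omega}\gamma\kappa_0$. The left annihilator of $\kw$ is the left ideal generated by the $\gamma-1$ for $\gamma\in\Omega$ and the $\Lie(W_i)$ for non-special $i$.
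\end{theorem}

For $S_N$, every node is special and $\Omega$ is generated by $q_1^{-1}c$, where $c=(1,2,\ldots,N)$. Then $\LL\cong LW/LW(c-q_1)$, which is the multi-parameter form of Klyachko's description of the Lie module as an induced module (compare \cite[\S4]{MR05}). In other types, the theorem supplies the relations that must be added to the cyclic ones.

Next, $\kw$ contains all the Lie idempotents of the descent algebra. For $S_N$, these include the Dynkin and Eulerian idempotents and the families of \cite{KLT97,MNT13}.

\begin{theorem}\label{thm:univ}
Let $(W,\omega)$ be crystallographic, with monomial parameters over a field $K$ of characteristic $0$. The Lie idempotents of $KW$ that lie in the descent algebra are exactly the elements
\[
\sum_{w\in W}\varphi(\maj_\bq(w))\,w,
\]
where $\varphi:K(P)\to K$ is a $W$-invariant $K$-linear map with $\varphi(1)=1$.
\end{theorem}

Finally, we ask whether other parameters could serve.

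\begin{theorem}\label{thm:other}
Let $\bq$ be any system of parameters. In types $B$ and $D$, assume that $L$ does not have characteristic $2$.
\begin{enumerate}
\item[(i)] In type $A_n$, and in type $D_n$ with $n\ge5$, take the $\omega_i$ to be the fundamental coweights. Then $\kw$ is a Lie idempotent if and only if $q_v=\chi(v)$ for some homomorphism $\chi:P\to L^\times$.
\item[(ii)] In type $B_n$ with $n\geq2$, take the rays to be the nonzero $v\in\{0,\pm1\}^n$, and let $v^+$ be the positive part of $v$. If $\kw$ is a Lie idempotent, there are a homomorphism $\chi:\Z^n\to L^\times$ and an element $\theta\in L$ with
\[
\frac{q_v-\chi(v)}{1-q_v}=
\begin{cases}0&\text{if $v$ has a zero coordinate,}\\ \theta\,\chi(v^+)&\text{otherwise.}\end{cases}
\]
The converse holds if $\chi(v)\neq1$ for all rays $v$. In particular, there is a Lie idempotent $\kw$ with $n+1$ independent parameters.
\item[(iii)] Let $W$ be irreducible and act trivially on $L=\mathbb C$. Some $\kw$ is a Lie idempotent if and only if $W$ is a symmetric group or has type $I_2(m)$ with $m$ odd.
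\end{enumerate}
\end{theorem}

Part (iii) shows that, for irreducible Weyl groups outside type $A$, no specialization to complex numbers gives an untwisted idempotent like Klyachko's.

\begin{remark}
Our framework is the Tits algebra of faces, whose relation to the descent algebra is due to Tits and Bidigare (see \cite{Bro00}). From \cite{AM17} we take the Zie and Dynkin elements of an arrangement, and we reprove the facts about them that we use. Novelli and Thibon \cite[\S10]{NT10} observed that \eqref{equ:mr} can be viewed in terms of the affine symmetric group. Lattice points in cones were used to study Lie idempotents of $S_N$ in \cite{MNT13}, and, in the form of $P$-partitions, in \cite{MR05}. The generating functions of Weyl chambers appear for another purpose in \cite{AO26}, and affine descents are related to the Tits algebra in \cite{AP15}. We do not know of an earlier version of \eqref{equ:mr} as a Lie idempotent outside type $A$.
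\end{remark}

Sections 2 and 3 prove Theorem \ref{thm:main}. Sections 4, 5 and 6 prove Theorems \ref{thm:affine}, \ref{thm:univ} and \ref{thm:other}. For standard facts about reflection groups, see \cite{Hum90}.

It remains to fix our terminology for infinite sums. A formal series $f=\sum_{\lambda\in P}f_\lambda q^\lambda$ is \emph{summable} if $gf\in K[P]$ for some nonzero $g\in K[P]$. Its \emph{sum} is $(gf)/g\in K(P)$, which does not depend on $g$. Summation is $K[P]$-linear and commutes with $W$. The series of lattice points in a translated rational simplicial cone is summable, by geometric series. We will repeatedly use the observation behind Brion's formula (see \cite[Chapter VIII]{Bar02}):
\begin{equation}\label{equ:periodic}
\text{if $q^\mu f=f$ for some $\mu\ne0$, then $f$ is summable with sum $0$.}
\end{equation}
A formal combination of elements of $\widehat W$ is summed by summing the coefficient of each $w\in W$. This commutes with left and right multiplication by elements of $K\widehat W$.

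\section{$\kw$ is a Lie idempotent for Weyl groups}

In this section we give a criterion valid for any system of parameters, and we verify it in the crystallographic case.

The reflecting hyperplanes cut $V$ into a set $\Sigma$ of relatively open simplicial cones, the \emph{faces}. Each face is $wF_J$ for a unique $J$, its \emph{type}, where $F_J$ is the face with rays $\omega_j$, $j\in J$. The \emph{Tits product} $F\cdot G$ is the face containing $\xi+\varepsilon\eta$, for $\xi\in F$, $\eta\in G$ and small $\varepsilon>0$. It is associative, with identity $O=\{0\}$, and we extend it $L$-bilinearly to $L\Sigma$. Identifying $w$ with the chamber $wC$, we get an $L$-linear action $y\cdot p$ of $L\Sigma$ on $LW$. Define
\[
t_v=\frac{q_v}{1-q_v},\qquad t_F=\prod_{v\text{ a ray of }F}t_v,\qquad z=\sum_{F\in\Sigma}t_F\,F .
\]

\begin{lemma}\label{lem:action}
The action of $L\Sigma$ on $LW$ is faithful. If $\sigma_J$ is the sum of the faces of type $J$, then for all $p\in LW$,
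\[
\sigma_J\cdot p=pX_J\qquad\text{and}\qquad z\cdot p=p\,\kw .
\]
\end{lemma}

\begin{proof}
We have $F\cdot uC=wC$ exactly when $F$ is a face of $wC$ and no wall of $wC$ containing $F$ separates $wC$ from $uC$. This means that $F=wF_J$ with $J\supseteq D(u^{-1}w)$. So for $y=\sum y_FF$, the coefficient of $w$ in $y\cdot u$ is
\begin{equation}\label{equ:coeff}
\sum_{J\supseteq D(u^{-1}w)}y_{wF_J}.
\end{equation}
Every subset of $\{1,\ldots,n\}$ is a descent set, so these sums determine $y$ by inclusion-exclusion. This proves faithfulness.

For $y=\sigma_J$, \eqref{equ:coeff} is the coefficient of $w$ in $uX_J$. For $y=z$, since $1+t_v=1/(1-q_v)$, it equals
\[
\prod_{j\in D(u^{-1}w)}t_{w\omega_j}\prod_{j\notin D(u^{-1}w)}(1+t_{w\omega_j})=u[\maj_\bq(u^{-1}w)],
\]
the coefficient of $w$ in $u\,\kw$. Both identities follow by left $L$-linearity in $p$.
\end{proof}

If $U$ is a union of faces, write $y(U)=\sum_{F\subseteq U}y_F$. Call $U$ a \emph{cylinder} if $U+\R v=U$ for some ray $v$. As in \cite{AM17}, we call $y\in L\Sigma$ a \emph{Zie element} if $v\cdot y=0$ for every ray $v$. Since $F\cdot v=F$ when $v$ is a ray of $F$, a Zie element satisfies
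\begin{equation}\label{equ:kill}
F\cdot y=0\qquad\text{for all }F\ne O.
\end{equation}

\begin{lemma}\label{lem:zie}
An element $y\in L\Sigma$ is a Zie element if and only if $y(U)=0$ for all cylinders $U$. An element of $LW$ is a Lie element if and only if it is a Zie element.
\end{lemma}

\begin{proof}
If $U+\R v=U$, then $F\subseteq U$ exactly when $v\cdot F\subseteq U$, so $y(U)=(v\cdot y)(U)$. Conversely, $v\cdot F$ depends only on the position of $F$ relative to the hyperplanes containing $v$. So the union of each fiber of $F\mapsto v\cdot F$ is a cylinder, and each coefficient of $v\cdot y$ is some $y(U)$.

By Lemma \ref{lem:action}, $pX_{\{i\}}=\sum_{v\in W\omega_i}v\cdot p$. The terms have disjoint supports, because a chamber has only one ray in $W\omega_i$. The second statement follows.
\end{proof}

\begin{proposition}\label{pro:criterion}
For any system of parameters, the following are equivalent: $\kw$ is a Lie element; $\kw$ is a Lie idempotent; $z(U)=0$ for all cylinders $U$.
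\end{proposition}

\begin{proof}
If $p\in\LL$, then $p\,\kw=z\cdot p=p$ by \eqref{equ:kill}, since $t_O=1$. So if $\kw$ lies in the left ideal $\LL$, it is idempotent and generates $\LL$. A Lie idempotent clearly lies in $\LL$.

Next, $\kw\in\LL$ if and only if $z\cdot p=p\,\kw$ lies in $\LL$ for every $p\in LW$. By Lemma \ref{lem:zie}, this says that $(v\cdot z)\cdot p=0$ for all $v$ and $p$. By faithfulness, it says that $z$ is a Zie element.
\end{proof}

Now suppose that $(W,\omega)$ is crystallographic and the parameters are monomial. The rays of each chamber form a basis of $P$. So the points of $P$ in a face $F$ are the combinations of its rays with positive integer coefficients, and $\sum_{\lambda\in F\cap P}q^\lambda$ has sum $t_F$. Hence $z(U)$ is the sum of
\[
\sum_{\lambda\in U\cap P}q^\lambda .
\]
If $U+\R v=U$, this series is fixed by $q^v$, and $z(U)=0$ by \eqref{equ:periodic}. We have proved (a)$\Rightarrow$(b)$\Leftrightarrow$(d) in Theorem \ref{thm:main}, and (d)$\Rightarrow$(c) is trivial.

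\begin{remark}\label{rem:special}
Taking $K=\mathbb Q$, we see that the identities $z(U)=0$ hold in $\Z[P]$ with the $1-q^v$ inverted. They can therefore be specialized to any commutative ring in which these elements become units.
\end{remark}

\section{Only Weyl groups occur}

We complete the proof of Theorem \ref{thm:main}. The parameters are monomial, but $P$ may now have rank greater than $n$.

\begin{proof}[Proof of {\rm(b)}$\Rightarrow${\rm(a)}]
Fix $i$. Let $P'=\sum_{j\ne i}\Z\omega_j$, and let $H$ be the wall spanned by $P'$. The set $U$ defined by $\alpha_j\ge0$ for $j\neq i$ is a cylinder, so Lemma \ref{lem:zie} gives
\begin{equation}\label{equ:residue}
\sum_{wC\subseteq U}\maj_\bq(w)\prod_{j\ne i}(1-q^{\omega_j})=0 .
\end{equation}
The only rays in $U\cap H$ are the $\omega_j$ with $j\ne i$. So, after cancellation, all denominators in \eqref{equ:residue} are products of factors $1-q^v$ with $v\notin H$. Such a $v$ has infinite order in $P/P'$, and hence $1-q^v$ is not a zero divisor in $K[P/P']$.

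We may therefore map \eqref{equ:residue} to the total ring of fractions of $K[P/P']$. The term of $w$ becomes $0$ unless every $\omega_j$ with $j\neq i$ is a ray of $wC$, that is, unless $w\in\{1,s_i\}$. What remains is
\[
0=\frac1{1-q^{\omega_i}}+\frac{q^{s_i\omega_i}}{1-q^{s_i\omega_i}}
=\frac{1-q^{\omega_i+s_i\omega_i}}{(1-q^{\omega_i})(1-q^{s_i\omega_i})}.
\]
Thus $\omega_i+s_i\omega_i\in P'$. As $s_i$ fixes the other $\omega_j$, it preserves $\sum_j\Z\omega_j$.
\end{proof}

For the last implication, and again in Section 5, we fix a linear form $h$ on $V$ that vanishes on no ray. A face is \emph{positive} (resp.\ \emph{negative}) if $h$ is positive (resp.\ negative) on all its rays. The face $O$ is both.

\begin{proof}[Proof of {\rm(c)}$\Rightarrow${\rm(b)}]
By Lemma \ref{lem:action}, $z\cdot z=z$. Let $E\ne\{0\}$ be the linear span of a face. Since $F\cdot G\subseteq E$ exactly when $F,G\subseteq E$, the map $y\mapsto y(E)$ is multiplicative. Hence $z(E)\in\{0,1\}$.

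Consider the valuation of $K(P)$ that sends a nonzero Laurent polynomial to the minimum of $h$ on its support. The residue of $t_v$ is $0$ if $h(v)>0$ and $-1$ if $h(v)<0$. So the residue of $z(E)$ is $\sum(-1)^{\dim F}$, summed over the negative faces in $E$. On the unit sphere of $E$, these faces form a simplicial complex. The open hemisphere $h<0$ deformation retracts onto it: in each face, shrink the coefficients of the positive rays to $0$. So the complex is contractible and the residue is $0$. Therefore $z(E)=0$.

We finish with an argument of Saliola \cite{Sal09}. Let $v$ be a ray and $y=v\cdot z$, so that $y\cdot z=y$. If $y\neq0$, choose $G$ of least dimension with $y_G\ne0$, and let $E$ be its span, which contains $v$. If $G'\cdot F=G$ and $y_{G'}\ne0$, then $G'$ is a face of $G$, so $G'=G$ and $F\subseteq E$. The coefficient of $G$ in $y\cdot z$ is therefore $y_G\,z(E)=0$, a contradiction. So $z$ is a Zie element, and Proposition \ref{pro:criterion} applies.
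\end{proof}

\section{An orthogonal system from the affine Weyl group}

We now prove Theorem \ref{thm:affine}. For $x\in\widetilde W$, the descent set $D(x)$ consists of those $j$ for which $a_j<0$ on $x^{-1}A$. For $J\subseteq\{0,\ldots,n\}$, let $\Gamma_J\subseteq V$ be defined by $a_j>0$ for $j\notin J$, and form the series
\[
Y_J=\sum_{x\in\widetilde W,\ D(x)\subseteq J}x=\sum_{x\in\widetilde W,\ x^{-1}A\subseteq\Gamma_J}x .
\]
Note that $Y_\emptyset=1$. For $x=q^\lambda w$, we have $x^{-1}A=w^{-1}(A+\lambda)$, and inclusion in $\Gamma_J$ can be tested at a single point of $A$. So the coefficient of $w$ in $Y_{\{i\}}$ enumerates the points of $Q$ in a translated rational simplicial cone. It is summable, and $\kappa_i$ is well defined.

\begin{lemma}\label{lem:vanish}
If $|J|\ge2$, then $Y_J$ has sum $0$.
\end{lemma}

\begin{proof}
Fewer than $n$ inequalities define $\Gamma_J$, so $\Gamma_J+\mu=\Gamma_J$ for some nonzero $\mu\in Q$. The coefficient of $w$ in $Y_J$ is then fixed by $q^{w\mu}$, and \eqref{equ:periodic} applies.
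\end{proof}

\begin{lemma}\label{lem:local}
If $p\in\Lie(W_i)$, then $p\,\kappa_j=\delta_{i,j}\,p$.
\end{lemma}

\begin{proof}
We show that $pY_{\{j\}}=\delta_{i,j}\,p$ as formal series. Write $p=\sum_{u\in W_i}p_uu$. The coefficient of $x\in\widetilde W$ in $pY_{\{j\}}$ is the sum of the $p_u$ for which $uA\subseteq x\Gamma_{\{j\}}$. Near $o_i$, the alcoves $uA$ coincide with the chambers of $W_i$. The set $x\Gamma_{\{j\}}$ is a cone with apex $xo_j$, bounded by $n$ reflecting hyperplanes of $\widetilde W$. Those that pass through $o_i$ are reflecting hyperplanes of $W_i$.

If $xo_j\ne o_i$, fewer than $n$ of them pass through $o_i$. Near $o_i$, the cone is then either empty or equal to a cylinder for $W_i$, so the coefficient is $0$ by Lemma \ref{lem:zie}. If $xo_j=o_i$, then $j=i$ and $x\in W_i$, since the closure of $A$ is a fundamental domain. In this case only $u=x$ contributes.
\end{proof}

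\begin{proof}[Proof of Theorem \ref{thm:affine}]
A positive combination of $a_0,\ldots,a_n$ equals $1$, so no $x$ has $D(x)=\{0,\ldots,n\}$. Hence $\sum_J(-1)^{|J|}Y_J=0$. By Lemma \ref{lem:vanish}, summing this gives $1-\sum_i\kappa_i=0$.

For $j\neq i$, let $X^i_j$ be the sum of the $u\in W_i$ with $D(u)\subseteq\{j\}$. Every $x\in\widetilde W$ factors uniquely as $x'u$ with $D(x')\subseteq\{i\}$ and $u\in W_i$, and then $D(u)=D(x)\setminus\{i\}$. Therefore $Y_{\{i\}}X^i_j=Y_{\{i,j\}}$, and so $\kappa_iX^i_j=0$ by Lemma \ref{lem:vanish}.

The finite group $W_i$ contains no nontrivial translation, so it projects injectively to $W$. If $u$ runs over left coset representatives of its image, then $LW=\bigoplus_u Lu\otimes_KKW_i$, a free right $KW_i$-module. The elements killed on the right by all the $X^i_j$ therefore form $LW\,\Lie(W_i)$, and this left ideal contains $\kappa_i$. By Lemma \ref{lem:local}, all its elements satisfy $p\,\kappa_j=\delta_{i,j}\,p$. This gives both $\kappa_i\kappa_j=\delta_{i,j}\kappa_i$ and $LW\kappa_i=LW\,\Lie(W_i)$.

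Since $\widehat W=\Omega\ltimes\widetilde W$, the series $\sum_{\gamma\in\Omega}\gamma Y_{\{0\}}$ is the sum of all $q^\lambda w\in\widehat W$ with $A+\lambda\subseteq wC$. As $A$ and $C$ coincide near $0$, this condition says that $F\cdot C=wC$, where $F$ is the face containing $\lambda$. Summing over $\lambda$ one face at a time gives
\[
\sum_{\gamma\in\Omega}\gamma\kappa_0=\sum_Ft_F\,F\cdot C=\kw .
\]

Finally, define $\gamma(0)$ by $\gamma o_0=o_{\gamma(0)}$. The map $\gamma\mapsto\gamma(0)$ is a bijection from $\Omega$ to the special nodes. Conjugation by $\gamma$ permutes the $s_j$, and it takes $\kappa_0$ to $\kappa_{\gamma(0)}$. Hence $\kw=\sum_\gamma\kappa_{\gamma(0)}\gamma$. Let $I$ be the left ideal generated by the $\gamma-1$ and the non-special $\kappa_i$. Our two expressions for $\kw$ show that $I\kw=0$. On the other hand,
\[
1-\kw=\sum_{i\text{ not special}}\kappa_i-\sum_{\gamma\in\Omega}\kappa_{\gamma(0)}(\gamma-1)\ \in I,
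\]
and $1-\kw$ generates the left annihilator of the idempotent $\kw$.
\end{proof}

\begin{example}
For $n=1$ and $q=q^{\omega_1}$, we have $s_0=q^{-2}s_1$ and $\Omega=\{1,q^{-1}s_1\}$. Then
\[
\kappa_0=\frac1{1-q^2}(1-s_1),\quad \kappa_1=\frac1{1-q^{-2}}(1-s_0),\quad \kw=\frac1{1-q}(1-s_1).
\]
\end{example}

\begin{remark}
The dimension of $\Lie(W_i)$ is the absolute value of the M\"obius number of its arrangement \cite[Chapter 10]{AM17}. This is $\prod_k(d_{i,k}-1)$, where the $d_{i,k}$ are the degrees of $W_i$. Taking dimensions in $LW=\bigoplus_iLW\kappa_i$ thus recovers the identity $\sum_{i=0}^n\prod_k(1-1/d_{i,k})=1$ of De Concini and Procesi \cite{DP06}.
\end{remark}

\section{$\kw$ is universal}

Theorem \ref{thm:univ} will follow from the fact that every Zie element of $K\Sigma$ is a linear image of $z$. We keep the form $h$ of Section 3, and we apply the lemmas of Section 2 over $K$ as well as over $L=K(P)$.

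\begin{lemma}\label{lem:positive}
A Zie element is determined by its coefficients on the positive faces.
\end{lemma}

\begin{proof}
Let $\Delta=\sum(-1)^{\dim F}F$, summed over the negative faces. This is a Dynkin element of \cite[Chapter 14]{AM17}. By \eqref{equ:kill}, $\Delta\cdot y=y$ for every Zie element $y$. So it suffices to show that $\Delta\cdot G=0$ unless $G$ is positive.

Suppose that a face $G'$ has nonzero coefficient in $\Delta\cdot G$. Then any $\xi\in G$ can be written as $\sum\xi_vv$, over the rays $v$ of $G'$. We have $F\cdot G=G'$ exactly when $F$ is a face of $G'$ whose rays include all $v$ with $\xi_v\le0$. The alternating sum over the negative such $F$ vanishes unless
\[
\{v\mid\xi_v\le0\}=\{v\mid h(v)<0\}.
\]
This equality gives $h(\xi)\ge0$. As $\xi\in G$ was arbitrary, $G$ is positive.
\end{proof}

\begin{proposition}\label{pro:univ}
In the crystallographic case, the Zie elements of $K\Sigma$ are exactly the elements $\varphi(z)=\sum\varphi(t_F)F$, for $K$-linear maps $\varphi:K(P)\to K$.
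\end{proposition}

\begin{proof}
Each $\varphi(z)$ vanishes on cylinders because $z$ does. For the converse, we claim that the $t_G$ with $G$ positive are linearly independent over $K$. The series having only finitely many terms below each value of $h$ form an integral domain containing $K[P]$. So a nonzero series of this kind cannot have sum $0$. For positive $G$, the series $\sum_{\lambda\in G\cap P}q^\lambda$ are of this kind and have disjoint nonempty supports. The claim follows.

Given a Zie element $y$, we can thus choose $\varphi$ with $\varphi(t_G)=y_G$ for all positive $G$. Then $\varphi(z)=y$ by Lemma \ref{lem:positive}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:univ}]
To $\pi=\sum_Jc_JX_J$ associate $y=\sum_Jc_J\sigma_J$. This is a bijection from the descent algebra to the $W$-invariant elements of $K\Sigma$, and $y\cdot p=p\pi$. As in Proposition \ref{pro:criterion}, $\pi$ is a Lie element if and only if $y$ is a Zie element. Also, $p\pi=y_O\,p$ for all Lie elements $p$. Nonzero Lie elements exist over $K$, since they exist over $L$ and are defined by linear equations over $\Z$. Hence $\pi$ is a Lie idempotent if and only if $y$ is a Zie element with $y_O=1$.

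If $\varphi$ is invariant and $\varphi(1)=1$, then $y=\varphi(z)$ is an invariant Zie element with $y_O=1$, because $w[t_F]=t_{wF}$. Conversely, by Proposition \ref{pro:univ}, any such $y$ is $\varphi(z)$ for some $\varphi$ with $\varphi(1)=1$. Since $y$ is invariant, averaging $\varphi$ over $W$ does not change $\varphi(z)$. In both cases $\pi=\varphi(z)\cdot C=\sum_w\varphi(\maj_\bq(w))\,w$.
\end{proof}

\section{Other systems of parameters}

To prove Theorem \ref{thm:other}, we write out the condition $z(U)=0$ of Proposition \ref{pro:criterion} for cylinders of small dimension. Note that $t_v\neq0,-1$. A line gives
\begin{equation}\label{equ:line}
1+t_v+t_{-v}=0,\qquad\text{that is,}\qquad q_vq_{-v}=1 .
\end{equation}
An open half-plane whose closure has the successive rays $v_0,v_1,\ldots,v_m=-v_0$ gives
\begin{equation}\label{equ:plane}
\sum_{k=1}^m t_{v_{k-1}}t_{v_k}+\sum_{k=1}^{m-1}t_{v_k}=0 .
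\end{equation}
If $a$, $b$ and $a+b$ lie along rays, and we index parameters by direction, put
\[
\delta(a,b)=t_{a+b}(1+t_a+t_b)-t_at_b=\frac{q_{a+b}-q_aq_b}{(1-q_a)(1-q_b)(1-q_{a+b})}.
\]
Given \eqref{equ:line}, equation \eqref{equ:plane} becomes
\begin{align}
\delta(a,b)&=0&&\text{for the rays }a,\ a+b,\ b,\ -a,\label{equ:three}\\
\delta(a,b)+\delta(-a,b)&=0&&\text{for the rays }a,\ a+b,\ b,\ b-a,\ -a.\label{equ:four}
\end{align}
The sufficiency in part (i) follows from Remark \ref{rem:special}. We now treat each type in turn, assuming first that $\kw$ is a Lie idempotent.

\begin{proof}[Proof of {\rm(i)} in type $A$]
The rays for $S_N$ are the vectors $e_S=\sum_{i\in S}e_i$, for proper nonempty subsets $S$. If $S$ and $T$ are disjoint with proper union, \eqref{equ:three} applies to $e_S$ and $e_T$. Hence $q_{e_S}=\prod_{i\in S}q_{e_i}$, and \eqref{equ:line} gives $q_{e_1}\cdots q_{e_N}=1$.
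\end{proof}

\begin{proof}[Proof of {\rm(ii)}]
Here \eqref{equ:four} applies to any two rays with disjoint supports. Let $a,b,c$ be rays with pairwise disjoint supports. We claim that $\delta(a,b)=0$.

Consider the cylinder $U=\{\xi_1a+\xi_2b+\xi_3c\mid\xi_2>\xi_3>0\}$. Its face with $\xi_1=0$ contributes $t_bt_{b+c}$ to $z(U)$. Its five faces with $\xi_1>0$ contribute
\begin{multline*}
t_{a+b+c}\bigl(t_{a+b}(1+t_a+t_b)+t_b+t_bt_{b+c}\bigr)\\
=t_{a+b+c}\,\delta(a,b)+t_b\,\delta(a,b+c)+t_at_bt_{b+c},
\end{multline*}
and those with $\xi_1<0$ contribute the same with $-a$ for $a$. Adding, and using \eqref{equ:line} and \eqref{equ:four}, we get
\[
\delta(a,b)\,(t_{a+b+c}-t_{-a+b+c})=0 .
\]
Suppose that $\delta(a,b)\neq0$. By \eqref{equ:four} and the symmetry of $\delta$, all four $\delta(\pm a,\pm b)$ are nonzero. So all four $t_{\pm a\pm b+c}$ have the same value.

Now, whenever $t_{u+v}=t_{-u+v}=s$, equation \eqref{equ:four} for $u,v$ reads $(1+2s)\,t_v=-s$. As $s\ne0$, this determines $t_v$ from $s$. Taking $(u,v)=(a+b,c)$ and $(a,\pm b+c)$ shows that $t_c=t_{b+c}=t_{-b+c}$. Taking $(u,v)=(b,c)$ then gives $2t_c(1+t_c)=0$, which is impossible. This proves the claim.

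Define $\chi$ by $\chi(e_i)=q_{e_i}$, and call a ray \emph{full} if it has no zero coordinate. By the claim and \eqref{equ:line}, $q_v=\chi(v)$ if $v$ is not full. For full $v$, put $\theta_v=(q_v-\chi(v))/(1-q_v)$. If $a+b$ is full, \eqref{equ:four} says that $\theta_{a+b}=\chi(a)\,\theta_{-a+b}$. Changing one sign at a time, we get $\theta_v=\theta\chi(v^+)$ with $\theta=\theta_{(-1,\ldots,-1)}$.

For the converse, the conditions say that $t_v=\chi(v)/(1-\chi(v))$ if $v$ is not full, and
\[
t_v=\frac{\chi(v)+\theta\chi(v^+)}{1-\chi(v)}\qquad\text{if $v$ is full.}
\]
By specialization, it is enough to prove $z(U)=0$ when $\chi(\lambda)=q^\lambda$ and $\theta$ is a further indeterminate over $\mathbb Q$. Let $\rho=(\frac12,\ldots,\frac12)$. Give $\lambda\in\Z^n$ the weight $q^\lambda$, and give $\lambda\in\rho+\Z^n$ the weight $\theta q^{\lambda+\rho}$. The weighted points in a face $F$ are the combinations of its rays with positive integer coefficients, except that a full ray $v$ may have any coefficient in $\frac12\Z_{>0}$. Since $v/2$ has weight $\theta q^{v^+}$, the weights in $F$ have sum $t_F$. Translation by a ray $v$ multiplies all weights by $q^v$, so \eqref{equ:periodic} gives $z(U)=0$ for all cylinders.

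These generic values form a system of parameters in $K(q_1,\ldots,q_n,\theta)$, if permutations fix $\theta$ and the $i$th sign change sends $\theta$ to $q_i\theta$.
\end{proof}

\begin{proof}[Proof of {\rm(i)} in type $D$]
The rays are the nonzero $a\in\{0,\pm1\}^n$ with support of size $|a|\le n-2$, and the vectors $v\in\{\pm\frac12\}^n$. If $v_i=-\frac12$, then \eqref{equ:three} applies to $e_i$ and $v$, so $q_{v+e_i}=q_vq_{e_i}$. Together with \eqref{equ:line}, this gives a homomorphism $\chi:P\to L^\times$ that agrees with $\bq$ on the $\pm e_i$ and on $\{\pm\frac12\}^n$.

The claim in the proof of (ii) holds whenever $|a+b+c|\le n-2$, since the span of $a,b,c$ then has the same faces as in type $B$. So $q_a=\chi(a)$ for $|a|\le n-3$.

Let $|a|=n-2$, and choose a ray $b$ with complementary support. Put $x=\chi(\frac{b+a}2)$ and $y=\chi(\frac{b-a}2)$. Since $|b|=2\leq n-3$, we have $q_b=xy$. Equation \eqref{equ:four} now reduces to $(1-xy)(x-q_ay)=0$. As $xy\neq1$, we get $q_a=x/y=\chi(a)$.
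\end{proof}

\begin{proof}[Proof of {\rm(iii)}]
Put $c_v=1+2t_v$, which now depends only on the orbit of $v$. Equations \eqref{equ:line} and \eqref{equ:plane} become
\begin{equation}\label{equ:c}
c_{-v}=-c_v,\qquad\sum_{k=1}^mc_{v_{k-1}}c_{v_k}=m-2 .
\end{equation}
Suppose that $W$ is neither a symmetric group nor of type $I_2(m)$ with $m$ odd. By the classification, its longest element negates at least two of the $\omega_i$. So $c_v=0$ for every ray in the plane that these two span, and \eqref{equ:c} forces $m=2$. But $W$ is irreducible, so it has a root with full support, whose hyperplane cuts the plane in a third line. This is a contradiction.

For $S_N$, take $\chi(e_i)=\zeta$ in part (i), which gives Klyachko's idempotent. For $I_2(m)$, every cylinder is a disjoint union of lines and open half-planes, so \eqref{equ:c} is sufficient. If $m$ is odd, negation exchanges the two orbits of rays. We give them the values $\pm c$, where $c^2=(2-m)/m$. Since $c\ne\pm1$, the elements $q_v=(c_v-1)/(c_v+1)$ form a system of parameters.
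\end{proof}

The last example shows that the converse in Theorem \ref{thm:main} needs the parameters to be monomial. For arbitrary parameters and a nontrivial action on $L$, Proposition \ref{pro:criterion} is still an exact criterion, but we have not determined all its solutions in types $D_4$, $E_6$, $E_7$, $E_8$, $F_4$, $H_3$ and $H_4$.

\end{document}
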